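\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newcommand{\K}{\mathbb K}
\newcommand{\cF}{\mathcal F}
\newcommand{\La}{\Lambda}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Alt}{\mathrm{Alt}}
\newcommand{\Sym}{\mathrm{Sym}}
\title{\bf 3-nets realizing an arbitrary group or diassociative loop in a projective plane}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We classify the $3$-nets in $PG(2,\K)$ which realize a group or, more generally, a diassociative loop. The net may be infinite and the characteristic is arbitrary. Unless the loop is the quaternion group of order $8$, the dual net either lies on a plane cubic or consists of directions between orbits of a group of dilatations of $\K^3$. The second family includes nets realizing infinite metabelian groups, nonassociative Moufang loops, and infinite diassociative loops which are not Moufang. No computer calculation is used.
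\end{abstract}

\section{Introduction}
A \emph{$3$-net} is formed by three disjoint classes of lines, so that exactly one line of each class passes through any point where two different classes meet. As in \cite{knp}, we work in the dual plane. Thus a \emph{dual $3$-net} $\La$ has three disjoint non-empty point-sets $\La_1,\La_2,\La_3$ as its \emph{components}, and a line through points of two components contains exactly one point of each of the three. Their common cardinality, which may be infinite, is the \emph{order} of $\La$. The net \emph{realizes} a loop $L$ if there are bijections $\alpha,\beta,\gamma$ from $L$ to the components such that $\alpha(x),\beta(y),\gamma(xy)$ are always collinear. It is \emph{algebraic} if it lies on a plane cubic. Throughout, $\K$ is an algebraically closed field of characteristic $p\ge0$.

Algebraic nets were studied by Yuzvinsky \cite{yuz}. Dihedral groups were realized by Pereira and Yuzvinsky \cite{py}, and the quaternion group $Q_8$ by Urz\'ua \cite{urz}. For groups of finite order $n$, with $p=0$ or $p>n$, Korchm\'aros, Nagy and Pace \cite{knp} proved that nothing else occurs, except possibly $\Alt_4$, $\Sym_4$ and $\Alt_5$. Their proof depends on computer calculations of Nagy and Pace \cite{np}, which also exclude these three groups for $p=0$. Under the same restrictions, Korchm\'aros and Nagy \cite{kn} found necessary conditions for realizing a \emph{diassociative} loop, that is, a loop in which any two elements generate a group. They left open whether nonassociative examples exist.

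We remove the finiteness and the restriction on $p$, and we weaken associativity to diassociativity. This requires a larger family of nets. A \emph{dilatation} of a vector space $W$ is a map $X\mapsto\lambda X+v$, where $\lambda\in\K^*$ is its \emph{ratio}. Take a group $G$ of dilatations and $w_1,w_2,w_3\in W$, and put $\sigma=w_1+w_2+w_3$. Let $\Omega\subseteq W$ be a possibly empty union of regular $G$-orbits such that, for $x,y\in\Omega$,
\begin{equation}\label{omega}
\sigma-x-y\in\Omega\iff x\text{ and }y\text{ lie in different orbits.}
\end{equation}
For $g\in G$ and $x\in\Omega$ put
\begin{equation}\label{dil}
\begin{array}{lll}
\alpha(g)=\gen{w_1-gw_2},&\beta(g)=\gen{w_2-gw_3},&\gamma(g)=\gen{w_1-gw_3},\\
\alpha(x)=\gen{x-w_3},&\beta(x)=\gen{x-w_1},&\gamma(x)=\gen{x-w_2}.
\end{array}
\end{equation}
A dual $3$-net in $PG(W)$ is of \emph{dilatation type} if, for some such data, these maps are bijections from $G\sqcup\Omega$ onto its components. It then realizes the loop $L(G,\Omega)$ which extends $G$ by the rules
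\[
x\cdot g=g(x),\quad g\cdot x=g^{-1}(x),\quad x\cdot g(x)=g,\quad x\cdot y=\sigma-x-y\ \ (y\notin Gx).
\]
This loop is diassociative, since two elements not both in $G$ generate a dihedral group, possibly of order $2$ or $4$. We speak of a \emph{$3$-orbit net} if $\Omega=\emptyset$, and of a \emph{$4$-orbit net} if $\Omega=Gw_4$. Both kinds are called \emph{orbit nets}. A $4$-orbit net realizes the Moufang loop $M(G,2)$ of Chein \cite{ch}, which is associative exactly when $G$ is abelian.

\begin{theorem}\label{main}
Let $\La$ be a dual $3$-net in $PG(2,\K)$, of finite or infinite order at least $4$, which realizes a diassociative loop $L$. Then one of the following holds.
\begin{itemize}
\item[\rm(I)] $\La$ is algebraic, and $L$ embeds in $\K^+$, in $\K^*$, or in the group of an elliptic curve.
\item[\rm(II)] $\La$ is of dilatation type, and $L\cong L(G,\Omega)$.
\item[\rm(III)] $L\cong Q_8$.
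\end{itemize}
If $L$ is a group, a Moufang loop, or a loop whose elements all have finite order, then in {\rm(II)} $\La$ is an orbit net, so that $L\cong G$ or $L\cong M(G,2)$ for a group $G$ of dilatations.
\end{theorem}

\begin{corollary}\label{cor}
Let $L$ be a group or a Moufang loop. Suppose that $L$ is finite, or that $\K$ has infinite transcendence degree over its prime field, as $\mathbb C$ does. Then $L$ is realized in $PG(2,\K)$ if and only if it embeds in the group of an elliptic curve over $\K$, in $M(AGL(1,\K),2)$, or in $Q_8$.
\end{corollary}

In particular every realizable group is metabelian, the solvable Baumslag--Solitar groups are realized over $\mathbb C$, and the nonassociative loop $M(\Sym_3,2)$ is realized for $p=3$. The last sentence of Theorem \ref{main} needs its hypothesis; see Example \ref{ex}. Case (III) occurs in every characteristic, but we do not parametrize all of its nets.

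Theorem \ref{main} contains the classification in \cite{knp}, without its three possible exceptions. Indeed, a finite group of dilatations whose order is not divisible by $p$ is cyclic and fixes a point, which may be taken as origin. An orbit net then lies on the lines joining the points $\gen{w_i}$, so it is triangular or of tetrahedron type in the sense of \cite{knp}.

Proposition \ref{cyclic} follows \cite{yuz,knp}. Proposition \ref{straight} and Section \ref{large} adapt ideas of \cite{knp}. The two uses of the uniqueness of the cubic in Section \ref{end} come from \cite{kn}. Nets with $\Omega=\emptyset$ and $G$ a finite translation group appear in \cite{bkm}. Formulas \eqref{dil} are related to the canonical representations of gain graphs \cite{zas} and to the webs defined by three hyperplanes; see \cite{ag}. Our further tools are the Menelaus ratio of a triangle and quotient nets in symmetric powers.

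\section{Facts on plane cubics}
The following classical results hold in every characteristic; compare \cite{bkm,knp,yuz}.

\begin{proposition}\label{law}
Let $\cF$ be a reduced plane cubic. The group $J=\mathrm{Pic}^0(\cF)$ is the group of an elliptic curve if $\cF$ is smooth, and is $\K^*$ or $\K^+$ otherwise. It acts regularly on the smooth points of $\cF$ on each irreducible component. If smooth points $u,v,w$ are cut out by a line, then $u+x,v+y,w+z$ are cut out by a line exactly when $x+y+z=0$.

If $\cF$ consists of three lines, a non-zero element of $J$ acts on each as a projectivity whose fixed points are its intersections with the other two. If $\cF$ is irreducible with a flex $o$, the map $o+x\mapsto o-x$ is induced by a projectivity fixing all lines through $o$.
\end{proposition}

\begin{proposition}[Lam\'e]\label{lame}
If two triples of lines meet in exactly nine points, every cubic through eight of these points contains the ninth.
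\end{proposition}

\section{Subnets, Menelaus ratios and quotients}
From now on, \emph{net} means a dual $3$-net in $PG(W)$, where $W$ has any dimension. A \emph{net line} is a line meeting all components. The \emph{base line} $\alpha(1)\beta(1)$ determines $L$ up to isomorphism. A \emph{triangle} is a non-collinear triple in $\La_1\times\La_2\times\La_3$. The third net points on its sides form its \emph{derived triple}, and the triangle is \emph{Pasch} if these are collinear. A net is \emph{regular} if each component lies on a line.

When $\La$ realizes a group $G$, we label its points $a_x,b_y,c_z$ so that collinearity means $xyz=1$. Then $(a_x,b_y,c_z)$ is Pasch exactly when $xyz$ is an involution. For $H\le G$, the triples $(a_{uHv^{-1}},b_{vHw^{-1}},c_{wHu^{-1}})$ with $u,v,w\in G$ are the \emph{$H$-subnets}, and their components are the \emph{$H$-members}. After relabeling, any given $H$-subnet, with its components in any order, becomes $(a_H,b_H,c_H)$.

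For $H=\gen g$, a member indexed by the powers of $g$ is a \emph{$g$-string}. A string is \emph{straight} if it lies on a line, and \emph{bent} otherwise. A non-trivial cyclic subnet is generated by a triangle, so it is planar. A given string lies in a cyclic subnet with any point of another component. Hence a net with a bent string is planar.

Regard points as one-dimensional subspaces. If $u,v,w$ are the points of a net line, define the linear map $\tau_{uv}:u\to v$ by $X+\tau_{uv}X\in w$. Then $\tau_{vu}=\tau_{uv}^{-1}$. On $\La_1\times\La_2\times\La_3$ define the \emph{Menelaus ratio} $t(a,b,c)=\tau_{ca}\tau_{bc}\tau_{ab}\in\K^*$.

\begin{lemma}\label{men}
\begin{itemize}
\item[\rm(i)] $t=1$ on collinear triples, and $t=-1$ on Pasch triangles.
\item[\rm(ii)] The quotient $t(a,b,c)t(a',b',c)/\bigl(t(a',b,c)t(a,b',c)\bigr)$ is independent of $c$. The same holds with the components permuted.
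\item[\rm(iii)] Suppose that $t$ has the constant value $\eta=\pm1$ on $X_1\times X_2\times X_3$, where $\emptyset\ne X_i\subseteq\La_i$. Then the points $u$ of these sets have spanning vectors $\hat u$ with $\tau_{uv}\hat u=\eta\hat v$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $X$ span $a$, and put $Y=\tau_{ab}X$, $Z=\tau_{bc}Y$. On a net line $X+Y+Z=0$. For a triangle, the derived points are spanned by $X+Y$, $Y+Z$, $Z+tX$, with determinant $1+t$. This proves (i). In (ii) all maps involving $c$ cancel. In (iii) the maps $\eta\tau_{uv}$ compose to the identity around each $3$-cycle of a complete tripartite graph. These $3$-cycles generate all its cycles, so one vector can be transported consistently to all points.
\end{proof}

The next lemma rests on the familiar pencil attached to a finite net; see \cite{fy}.

\begin{lemma}\label{quot}
Let $\La$ realize a loop $L$ with a normal subgroup $H$ of finite order $n$. Replace each coset of $H$ in each component by the product of its points in $\Sym^nW$. The result is a net in $PG(\Sym^nW)$ realizing $L/H$, called the \emph{quotient net}.
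\end{lemma}
\begin{proof}
Let $A,B,C$ be the products of three cosets forming a subnet. Modulo a factor $a$ of $A$, the factors of $B$ and $C$ are proportional in pairs, so $B\equiv\kappa_aC$. Modulo two factors $a,a'$ we still have $C\not\equiv0$, so $\kappa_a=\kappa_{a'}$. Hence $A,B,C$ are dependent. Any product $X\ne A$ on the line $AB$ is a non-zero multiple of $B$ modulo $a$. So $X$ has a factor on a line $ab$ with $b\mid B$, and $X$ is $B$ or $C$.
\end{proof}

\begin{lemma}\label{cay}
If $n=2$ and both $\La$ and its quotient net are planar, then $\La$ is algebraic.
\end{lemma}
\begin{proof}
Let $\dim W=3$, and let $N$ be the three-dimensional span of the quotient net. The determinant of multiplication by $u$, as a map $W\to\Sym^2W/N$, is a cubic form in $u$ vanishing on $\La$. If it were identically zero, every point would divide a non-zero element of $N$. By dimension, all conics in $N$ would then be reducible. But $N$ contains a pencil $\gen{aa',bb'}$ with $a,a',b,b'$ in general position, and such a pencil has only three reducible members.
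\end{proof}

\section{The families of dual $3$-nets}
\subsection{Algebraic dual $3$-nets}
\begin{lemma}\label{alg}
Let $\La$ have order at least $4$, realize a loop $L$, and lie on a cubic $\cF$. Then $\cF$ is unique and reduced, and it is smooth at the points of $\La$. Each line contained in $\cF$ carries exactly one whole component. There is an embedding $\varphi:L\to J$ with
\[
\alpha(x)=\alpha(1)+\varphi(x),\quad\beta(x)=\beta(1)+\varphi(x),\quad\gamma(x)=\gamma(1)-\varphi(x).
\]
These formulas also hold for a regular net of order $3$, with $\cF$ the union of its three lines.
\end{lemma}
\begin{proof}
If $\cF$ contained a net line $\ell$, the residual conic would contain every net line missing the three net points of $\ell$. There are at least six of these, which is impossible. This gives uniqueness, because a pencil of cubics through $\La$ would have a member containing $\ell$. Each net line now meets $\cF$ in three distinct points, which are therefore smooth. A line of $\cF$ contains one net point of each net line, always from the same component. The formulas follow from Proposition \ref{law}.
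\end{proof}

\subsection{Dual $3$-nets of dilatation type}
In an orbit net, let $\La_{ij}=\La_{ji}=\{\gen{w_i-gw_j}:g\in G\}$. This is the set of directions between the orbits $Gw_i$ and $Gw_j$, and
\begin{equation}\label{halves}
\La_1=\La_{12}\cup\La_{34},\quad\La_2=\La_{23}\cup\La_{14},\quad\La_3=\La_{13}\cup\La_{24}.
\end{equation}
The second terms are absent in a $3$-orbit net. For $x\in W$ let $r_x$ be the dilatation $X\mapsto\sigma-x-X$. Observe that \emph{the two rows of \eqref{dil} give the same three points for $r_x$ and for $x$}.

\begin{lemma}\label{norm}
In an orbit net, any net line may be taken as base line, and $w_1,w_2,w_3$ may be any vectors whose differences span its points as in \eqref{dil}. All cyclic subnets are regular.
\end{lemma}
\begin{proof}
We may permute four indices by the Klein four-group, change the representatives $w_i$ of the orbits, and apply a dilatation to all the data. This proves the first claim. A cyclic subnet of order at least $3$ through the base line belongs to a subgroup $\gen g$ of $G$, and each orbit of $\gen g$ lies on an affine line.
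\end{proof}

\begin{proposition}\label{many}
Let $\La$ be of dilatation type, with $L=L(G,\Omega)$ and with at least two orbits in $\Omega$.
\begin{itemize}
\item[\rm(i)] These orbits are cosets of one additive subgroup $D$ of $W$, and $L/G$ is an elementary abelian $2$-group.
\item[\rm(ii)] If $L$ is Moufang, or all its elements have finite order, then $\La$ is an orbit net with the same base line. Moreover, $\Omega$ has exactly three orbits unless $p=2$.
\end{itemize}
\end{proposition}
\begin{proof}
(i) Let $O_x$ be the orbit of $x\in\Omega$, and $D_x$ the group generated by its differences. By \eqref{omega}, the maps $r_{x'}$ with $x'\in O_x$ preserve $\Omega\setminus O_x$. So this set is a union of cosets of $D_x$.

Fix $y\in\Omega\setminus O_x$, and put $z=\sigma-2y$ and $I=\{d\in D_x:z-d\notin\Omega\}$. For $d,d'\in D_x$, the points $y+d,y+d'$ lie in the same orbit exactly when $d+d'\in I$. As this is an equivalence relation, $I$ is a subgroup containing $2D_x$.

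Suppose that $I\ne D_x$. The coset $z+D_x$ meets $\Omega$ without lying in it, so $O_x=z+(D_x\setminus I)$. For $y'\in O_y$, the point $x+y-y'$ lies in $\Omega$, and its $D_x$-coset contains $\sigma-y-y'\notin\Omega$. So this point lies in $O_x$, and $y-y'\in D_x$. Thus $O_y=y+I$, and likewise $O_{y+d}=y+d+I$ for $d\in D_x$. Each ratio $\lambda$ of $G$ therefore satisfies $(\lambda-1)D_x\subseteq I$. As $G$ preserves $O_x$, it preserves $z+I$, and hence every coset of $I$ in $z+D_x$. So $O_x$ is a single coset of $I$, contrary to $I\neq D_x$.

Therefore $y+D_x\subseteq O_y$. By symmetry all $D_x$ equal one group $D$, and $O_y=y+D$. Now let $x,y,z$ lie in different orbits, with $z\notin O_{xy}$. Then $(xy)(zx)=2x+y+z-\sigma$ and $yz=\sigma-y-z$ have sum $2x$. Since $\sigma-2x\notin\Omega$, they lie in the same orbit. Thus
\begin{equation}\label{tors}
2(x+y+z-\sigma)\in D,\qquad x+y+z-\sigma\notin D.
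\end{equation}
The diassociative loop $L/G$ of exponent $2$ therefore satisfies $(xy)(zx)=yz$, and so it is associative.

(ii) We first show that $G$ consists of translations. Let $g\in G$ have ratio $\lambda\ne1$ and fixed point $o$, and let $x,y\in\Omega$ lie in different orbits. The Moufang identity $(xg)(yx)=(x(gy))x$ reads $x-g(x)=g^{-1}(y)-y$. Replacing $x$ by $g(x)$ multiplies the non-zero left side by $\lambda$, so $L$ is not Moufang. Suppose instead that all orders are finite, and let $m$ be that of $g$. Then $m(x-o)=\sum_{k=1}^{m}(x-g^kx)\in D$. If $p>0$, then $p\nmid m$ and $o\in O_x$, although $O_x$ is regular. If $p=0$, then $G$ has no non-trivial translation, so it is abelian and fixes $o$. But then it has an element of ratio $1+m$, a contradiction.

If $p=2$, the elements of $G$ and the $r_x$ with $x\in\Omega$ form a translation group which exhibits $\La$ as a $3$-orbit net. Let $p\ne2$. Then \eqref{tors} cannot occur. Indeed, in a Moufang loop $(xy)(zx)=(x(yz))x=yz$, whence $x+y+z=\sigma$. If all orders are finite, then $p$ is odd or $D=0$, so $W/D$ has no $2$-torsion. Hence there are three orbits $O_1,O_2,O_3$. The group $G\cup\{r_x:x\in O_1\}$ and its orbit $O_2\cup O_3$ exhibit $\La$ as a $4$-orbit net.
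\end{proof}

\begin{proposition}\label{exist}
Let $\K_0$ be a subfield of $\K$, and $G\le AGL(1,\K_0)$. If $G$ is finite, or $\K$ has infinite transcendence degree over $\K_0$, then $M(G,2)$ is realized in $PG(2,\K)$.
\end{proposition}
\begin{proof}
Let $w_0,\dots,w_4$ be a basis of $\K_0^5$, and let the element $\xi\mapsto\lambda\xi+v$ of $G$ act as $X\mapsto\lambda X+vw_0$. Comparing the coefficients of $w_1,\dots,w_4$ shows that \eqref{halves} is a net. Map it to the plane by a $3\times5$ matrix over $\K$. An independent triple stays independent unless a certain non-zero polynomial over $\K_0$ in the entries vanishes. Under either hypothesis the entries can be chosen to avoid all these equations.
\end{proof}

\begin{example}\label{ex}
In $\mathbb Q^3\oplus\mathbb Q^3$, let $w_1,w_2,w_3$ be a basis of the first summand. Let $G$ consist of the translations by $\mathbb Z^3$ in the second, and put $S=\frac12\mathbb Z^3\setminus\mathbb Z^3$ and $\Omega=\sigma/3+S$. A line joining two components is spanned by vectors $s_i=\sigma/3-w_i+y_i$, with $y_i$ in the second summand and $y_1+y_2+y_3=0$. Its points of the form \eqref{dil} are the $\gen{s_i}$ with $y_i\in S$ and the $\gen{s_i-s_j}$ with $y_i-y_j\in\mathbb Z^3$. There is exactly one in each component. Projecting as above gives a net in $PG(2,\mathbb C)$. As $\Omega$ has seven orbits, its diassociative loop is not Moufang.
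\end{example}

\subsection{The quaternion group}
\begin{proposition}\label{q8ex}
$Q_8$ is realized in $PG(2,\K)$ for every $p$.
\end{proposition}
\begin{proof}
Choose $e\in\K$ such that the discriminant $e^2(e+1)(5e-27)$ of $f(T)=T^3-eT^2+eT+e$ is non-zero. The roots of $f$ differ from $0,-1,3$. Write them as $m_n+1$, with $m_n=r_n+r_n^{-1}$, and put $D_n=(m_n+1)(m_n-2)$. From $f'(0)/f(0)=f'(3)/f(3)=1$ we get
\begin{equation}\label{sums}
\sum 1/D_n=0,\qquad\sum m_n/D_n=-1.
\end{equation}
After clearing denominators these are identities over $\mathbb Z[e]$, so they also hold for $p=3$.

Put $r(i)=r_1$, $r(j)=r_2$, $r(-k)=r_3$ and $r(-g)=r(g)^{-1}$. Define
\[
a_1=(0,1,-1),\qquad a_{-1}=(1,0,0),\qquad a_g=(1,r(g)^{-1},r(g))\quad(g\ne\pm1).
\]
Obtain $b_g$ from $a_g$, and $c_g$ from $b_g$, by $(X,Y,Z)\mapsto(Z,X,Y)$. These $24$ points are distinct. The lines $a_ga_{-g}$ pass through $a_1$ and differ from $a_1b_1$. By symmetry, such lines from different components are distinct. The required collinearities involving a label $\pm1$ are immediate.

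In the standard basis put $P=e_1^2+e_2^2+e_3^2$ and $E=e_1e_2+e_2e_3+e_3e_1$. In $\Sym^2\K^3$ we have $a_ia_{-i}=P+m_1E+D_1e_2e_3$, and similarly for the other pairs. By \eqref{sums},
\[
a_ia_{-i}/D_1+b_jb_{-j}/D_2+c_kc_{-k}/D_3=0.
\]
Reduction modulo each factor shows that these three pairs are the opposite vertices of a complete quadrilateral. After inverting $r_3$ if necessary, its sides are the four triples with label product $1$. Permuting the coordinates gives all remaining collinearities. Finally, a line through two points of one component and a point of another would contain the whole cyclic configuration they generate. It would then contain pairs $a_{\pm x}$ and $b_{\pm y}$, which is impossible.
\end{proof}

\section{Recognizing the infinite families}
\begin{proposition}\label{cyclic}
A net realizing a finite or infinite cyclic group is algebraic.
\end{proposition}
\begin{proof}
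We may assume that the order is at least $4$, and use integer labels. For $i+j+k=0$, let $\mathcal L(i,j,k)$ consist of the points $a_{i+u},b_{j+u},c_{k+u}$ with $u\in\{-1,0,1\}$. The even and the odd permutations of $(-1,0,1)$ give two triples of net lines meeting in these nine points. Choose a cubic through $\mathcal L(0,0,0)$ and $a_2$. By Proposition \ref{lame} it contains $\mathcal L(1,-1,0)$. The triples $(i,j,k)$ form a triangular lattice, and the sets at two vertices of a cell contain eight points of the set at the third vertex. So the cubic contains all of them.
\end{proof}

\begin{lemma}\label{chart}
Let $d\in\{3,4\}$. Suppose that $\La$ is partitioned as in \eqref{halves} into sets $\La_{ij}=\La_{ji}$, $1\le i<j\le d$, such that each $(\La_{ij},\La_{jk},\La_{ik})$ is a subnet. Suppose that for each $i$ the points $u\in\bigcup_j\La_{ij}$ have spanning vectors $u^i$, such that $u^i-v^i$ spans the third net point of $uv$ whenever $u,v$ lie in different components. Then $\La$ is a $d$-orbit net.
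\end{lemma}
\begin{proof}
For $u\in\La_{ij}$ let $f_u^{ij}$ be the dilatation with $u^j\mapsto0$ and $0\mapsto u^i$. Let $F_{ij}$ be the set of these maps. Take collinear points $u\in\La_{ij}$, $v\in\La_{jk}$, $s\in\La_{ik}$. Since dilatations preserve directions, $X=f_u^{ij}(v^j)$ satisfies $X\in s$ and $X-u^i\in v$. So $X=s^i$. Likewise $f_v^{jk}(s^k)=u^j$. Hence $f_u^{ij}f_v^{jk}=f_s^{ik}$.

It follows that the group $G$ of dilatations $g$ with $gF_{1j}=F_{1j}$ is independent of $j$. For $f,f'\in F_{1j}$ we have $f'f^{-1}F_{1k}=f'F_{jk}=F_{1k}$. Thus $F_{1j}=Gf_j$ for some $f_j$. With $f_1=1$ we get $F_{ij}=f_i^{-1}Gf_j$. Put $w_i=f_i(0)$. If $f_u^{ij}=f_i^{-1}gf_j$, then $u=\gen{f_u^{ij}(0)}=\gen{w_i-gw_j}$.
\end{proof}

\begin{proposition}\label{split}
Suppose that the points of $\La$ have signs $\pm1$, both occurring in each component, with product $1$ on each net line. If every triangle with product $-1$ is Pasch, then $\La$ is a $4$-orbit net. This applies to nets realizing a finite or infinite dihedral group, or a non-trivial group of exponent $2$.
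\end{proposition}
\begin{proof}
Name the six halves as in \eqref{halves}, the positive ones first. The three halves with a common index have sign product $-1$. Lemma \ref{men} with $\eta=-1$ supplies the vectors required in Lemma \ref{chart}. Each of the groups listed has a subgroup of index $2$ whose complement consists of involutions, and this subgroup defines the signs.
\end{proof}

For $p\ne2$, distinct involutory dilatations do not commute. So $C_2^3$ can be realized only if $p=2$.

\begin{proposition}\label{vertex}
Let $\La$ realize a group $G$, and let $1\ne g\in G$. Suppose that for each of $(u,v)=(a,b),(b,c),(c,a)$, all the lines $u_xu_{xg}$ and $v_yv_{gy}$ have a common point. Then $\La$ is a $3$-orbit net.
\end{proposition}
\begin{proof}
Let $P$ span the common point for $(a,b)$; this point is not in $\La$. Define $\hat a_x\in a_x$ and $\hat b_y\in b_y$ by $\hat a_x-P\in a_{xg}$ and $\hat b_y-P\in b_{g^{-1}y}$. Then $\hat a_x-\hat b_y$ lies on the two lines $a_xb_y$ and $a_{xg}b_{g^{-1}y}$, so it spans $c_{(xy)^{-1}}$. Treat the other two pairs alike and apply Lemma \ref{chart}.
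\end{proof}

\begin{proposition}\label{straight}
Let $\La$ realize a group $G$, and let $g^2\ne1$. If all $g$-strings are straight, then $\La$ is an orbit net.
\end{proposition}
\begin{proof}
Put $H=\gen g$. By Lemma \ref{alg}, the line of a $g$-string has a projectivity moving each point of the string to the next. It is unique since $|H|\ge3$. Call its fixed points the \emph{poles} of the string. In every $H$-subnet containing the string, the poles are the intersections with the other two lines. Suppose that for each $g$-string the line of the next component, in cyclic order, always passes through the same pole. Then the intersection of the lines of $a_{xH}$ and $b_{Hy}$ depends neither on $y$ nor on $x$, and Proposition \ref{vertex} applies.

Otherwise we may assume that $a_H$ has poles $P\ne Q$ and lies in two subnets whose second and third strings have the pairs of poles $PR,QR$ and $QS,PS$ respectively. No line carries strings of two components, so $R\ne S$. Each $a_{xH}$ has a pole in $\{P,R\}$ and a pole in $\{Q,S\}$, so its pair of poles is $PQ$ or $RS$. If $RS$ never occurred, the subnets containing the above string on $PR$ would put all of $\La_3$ on $QR$. So both pairs occur. It follows that each $b_{Hy}$ has the pair of poles $PR$ or $QS$.

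Put $\varepsilon_1(x)=1$ for $PQ$ and $\varepsilon_2(y)=1$ for $PR$, and let these signs be $-1$ otherwise. The point $c_{(xy)^{-1}}$ lies on $QR$ or on $PS$ according as $\varepsilon_1(x)\varepsilon_2(y)$ is $1$ or $-1$. So this product depends only on $xy$, except perhaps for one value $w$. That is,
\[
\varepsilon_1(x)\varepsilon_1(xu)=\varepsilon_2(y)\varepsilon_2(u^{-1}y)\qquad\text{whenever }xy\ne w.
\]
Since $|G|\ge3$, both sides depend on $u$ alone, and $w$ is no exception. This defines signs on $\La_3$.

Lift $P,Q,R,S$ to the vertices of a tetrahedron in $PG(3,\K)$, and lift each half of a component to its edge. Net lines lift to lines in the faces. A triangle with sign product $-1$ lifts to three edges through one vertex. Its derived points lie both in its plane and in the opposite face, so they are collinear. Now apply Proposition \ref{split}.
\end{proof}

\section{Dual $3$-nets of low order}
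For $p=0$ or $p>n$, the next lemma and the algebraicity statements of Proposition \ref{ab} are in \cite{np}.

\begin{lemma}\label{three}
In a net labeled by $\mathbb Z/3$, adding $1$ to all labels is induced by a unique projectivity of its plane. Hence a triangle and its derived triangle have the same ratio $t$.
\end{lemma}
\begin{proof}
A regular net has the points $(0,1,-\zeta^i)$, $(-\zeta^j,0,1)$, $(1,-\zeta^k,0)$ with $\zeta$ of order $3$, or the points $(1,0,i)$, $(0,1,j)$, $(-1,-1,k)$ with $p=3$. Use $\mathrm{diag}(1,\zeta,\zeta^2)$ or $Z\mapsto X+Y+Z$.

Otherwise we may take $a_i=\gen{e_i}$ and $b_j=\gen{\sum_im_{ij}e_i}$, with all $m_{ij}\neq0$. By Ceva's theorem the three products $\pi_k=\prod_{i+j=k}m_{ij}$ are equal. The numbers $q_{ij}=m_{i+1,j+1}/m_{ij}$ satisfy
\[
q_{ij}q_{i+1,j+1}/(q_{i,j+1}q_{i+1,j})=\pi_{i+j+1}/\pi_{i+j}=1.
\]
So $q_{ij}=\lambda_i\mu_j$, and $e_i\mapsto\lambda_ie_{i+1}$ is the required map. It is unique since $a_0,a_1,b_0,b_1$ form a frame. Finally, deriving the triangle $(i,j,k)$ subtracts $i+j+k$ from each label.
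\end{proof}

Call a $\K^*$-valued function of $(u,v,w)$ \emph{separable} if it is a product of functions of one variable.

\begin{lemma}\label{sep}
Let $u,v,w$ range over an abelian group. Let $u'$ be a constant plus the images of $v$ and $w$ under automorphisms, and similarly for $v'$ and $w'$ in cyclic order. If $f_1(u')f_2(v')f_3(w')$ is separable in $(u,v,w)$, each $f_i$ is a constant times a character.
\end{lemma}
\begin{proof}
For fixed $u$, the value $f_1(u')$ is a function of $v$ times a function of $w$. Hence $f_1(x+y)f_1(0)=f_1(x)f_1(y)$. The other two cases are the same.
\end{proof}

\begin{proposition}\label{ab}
\begin{itemize}
\item[\rm(i)] A planar net realizing $C_2\times C_4$ is algebraic.
\item[\rm(ii)] Let $\La$ realize $C_3\times C_3$ and have a bent $k$-string. Then adding $k$ to all labels is induced by a projectivity, and $\La$ is algebraic.
\end{itemize}
\end{proposition}
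\begin{proof}
(i) The quotient net by the factor $C_2$ is cyclic, hence planar. Apply Lemma \ref{cay}.

(ii) Put $H=\gen k$, and call the addition of $k$ the \emph{shift}. For each $H$-subnet choose a linear map inducing the shift on it. Let $a,b,c$ range over three $H$-members not forming a subnet, and let $\psi_{ab},\psi_{bc},\psi_{ca}$ be the maps of the three subnets which they determine in pairs. The shift multiplies $t(a,b,c)$ by the product $\delta$ of the eigenvalues of $\psi_{ab}^{-1}\psi_{ca}$ on $a$, of $\psi_{bc}^{-1}\psi_{ab}$ on $b$, and of $\psi_{ca}^{-1}\psi_{bc}$ on $c$. So $\delta$ is separable. Deriving permutes the triangles and commutes with the shift, so it preserves $\delta$ by Lemma \ref{three}. By Lemma \ref{sep}, each of the three eigenvalues is a constant times a character of $H$.

Let the bent string be $\gen{e_0},\gen{e_1},\gen{e_2}$. After rescaling, the maps of the three subnets containing it are therefore $\psi_j:e_i\mapsto\zeta_j^{\,i}e_{i+1}$, with $\zeta_j^3=1$. Suppose that the $\zeta_j$ are distinct. Put $A=e_0e_1e_2$, and let $B_j$ be the product of the second member of the $j$-th subnet. Being $\psi_j$-invariant, $B_j$ is a combination of
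\[
A,\qquad\sum_ie_i^3,\qquad\sum_i\zeta_j^{\,i}e_i^2e_{i+1},\qquad\sum_i\zeta_j^{2i}e_i^2e_{i+2}.
\]
The eight forms displayed for $j=0,1,2$ are independent. The quotient net is cyclic, so the $AB_j$ are three distinct coplanar lines. Thus there is a linear relation among $A,B_0,B_1,B_2$ involving every $B_j$. It puts all $B_j$ in $\gen{A,\sum e_i^3}$, a contradiction.

So two of the $\psi_j$ are equal, say to $\psi$. This map shifts six points of $\La_2$ and six of $\La_3$. Each point of $\La_1$ lies on at least three lines joining such points. Hence $\psi$ shifts $\La_1$, and then all of $\La$.

The $\psi$-invariant cubic forms on the plane form a space of dimension $4$. Two $H$-members impose independent conditions on it, as one sees from products over $\psi$-orbits of lines. Orbits of net lines give two independent invariant cubics through any $H$-subnet. So an invariant cubic through two members of a subnet contains the third. Choose one through three members forming a triangle of the quotient net. This triangle generates the quotient net, so the cubic contains $\La$.
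\end{proof}

\begin{proposition}\label{alt}
If $\La$ realizes $\Alt_4$, then $p=2$ and $\La$ is a $3$-orbit net.
\end{proposition}
\begin{proof}
Write $(u,\lambda)$ for the element $\xi\mapsto\lambda\xi+u$ of $AGL(1,4)=\Alt_4$. Fix $\lambda,\mu,\nu$ with $\pi=\lambda\mu\nu\ne1$, and consider the triangles labeled $(u,\lambda),(v,\mu),(w,\nu)$. Each generates a subnet of order $3$. Let $(u',v',w')$ and $(u'',v'',w'')$ be the translation parts of the first two derived triangles; the third derived triangle is the original one. Put $X=u$, $Y=\lambda v$, $Z=\lambda\mu w$. Up to factors in $\mathbb F_4^*$, the two triples are
\[
(Y+Z,\ Z+\pi X,\ X+Y),\qquad(\pi^2X+Y+Z,\ \pi X+\pi^2Y+Z,\ \pi X+\pi Y+\pi^2Z).
\]
Let $N(\xi)=\xi\bar\xi\in\mathbb F_2$ and $s(\xi)=(-1)^{N(\xi)}\in\K$. Put $S=s(u)s(v)s(w)$, and define $S',S''$ likewise. Expansion shows that the nine norms add up to $0$, so $SS'S''=1$.

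Add $\xi$ to $u$ and $\eta$ to $v$ in Lemma \ref{men}(ii). Taking $c$ on $ab$ shows that the quotient there is $s(\xi)s(\eta)s(\xi+\lambda\eta)$. The function $S'$ has the same quotient, and this also holds for the other two pairs of variables. So $t/S'$ is separable. By Lemma \ref{three},
\[
t=S'F=S''F'=SF'',
\]
where $F,F',F''$ are separable in the three respective triples. Hence $F'=SF$ and $F=S''F''$. By Lemma \ref{sep}, both $F'$ and $F$ are constants times characters of $\mathbb F_4^3$. So $s$ is a character of $\mathbb F_4$. As it equals $-1$ on all non-zero elements, $p=2$.

All these characters are now trivial, so $t$ depends only on $\lambda,\mu,\nu$. For $\pi=1$ this is true by Lemma \ref{men}(i). Let $e$ be an involution and put $a=a_x$, $a'=a_{xe}$. From $t(a,b,c)=t(a',b,c)$ we get $\tau_{ba'}\tau_{ab}=\tau_{ca'}\tau_{ac}$ for all $b,c$. So this map $\theta$ is independent of $c$. Let $U$ span $a$. Taking $c=c_{(xy)^{-1}}$ shows that $U-\theta U$ spans $a_xa_{xe}\cap b_yb_{ey}$. This point is thus independent of $y$, and by symmetry of $x$. Now apply Proposition \ref{vertex}.
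\end{proof}

\begin{proposition}\label{q8}
A net realizing $Q_8$ is not algebraic, and has no regular subnet of order $4$. Its quotient net of order $4$ is not planar.
\end{proposition}
\begin{proof}
The first claim follows from Lemma \ref{alg}. Suppose that $(A,B,C)$ is a regular $\gen i$-subnet, with complementary strings $A',B',C'$. If $A'=(a_0,\dots,a_3)$ is bent, the subnets $(A',B,C')$ and $(A',B',C)$ each lie on a conic and a line, with $A'$ on the conic. By Proposition \ref{law}, both lines contain $a_0a_1\cap a_2a_3$ and $a_0a_3\cap a_1a_2$. So $B$ and $C$ lie on one line, which is impossible. Thus all $i$-strings are straight. By Proposition \ref{straight} and Lemma \ref{norm}, all strings are straight. Then each component lies on a line, and the net is algebraic, a contradiction. The last claim follows from Lemma \ref{cay}.
\end{proof}

\section{Dual $3$-nets with algebraic subnets of order at least $5$}\label{large}
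In this section $\La$ realizes a group $G$ and is not algebraic. A bent string $(a_k)$ of order $m\in\{5,6\}$ is \emph{exceptional} if it has three distinct collinear points whose index sum lies in $3(\mathbb Z/m)$.

\begin{proposition}\label{rigid}
Let $A\le G$ be $C_2\times C_4$, $C_3\times C_3$, or cyclic of finite or infinite order at least $5$. If some $A$-member contains a bent string, then $|A|\in\{5,6\}$ and every $A$-member is exceptional.
\end{proposition}
\begin{proof}
Let the member be $a_A$, and write $A$ additively. All $A$-subnets containing it are algebraic, by Propositions \ref{cyclic} and \ref{ab}. Let $\cF,\cF'$ be the cubics of two of them. We claim that $\cF=\cF'$ unless $a_A$ is exceptional.

Suppose first that no three points of $a_A$ are collinear. For $s\in A$ there are at least two chords $a_xa_y$ with $x+y=s$. They meet in a point $d_s\notin a_A$ lying on both cubics, and the $d_s$ are distinct. So the cubics share at least ten points, and they coincide if one is irreducible. Otherwise the $a_x$ determine the conic and the $d_s$ determine the line.

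Suppose next that three points with index sum $r$ are collinear. Then both cubics are irreducible. For $3x\ne r$, both have the tangent $a_xa_{r-2x}$ at $a_x$. Let $f$ be the number of solutions of $3x=r$. Then $f\le3$, since for $f=9$ all strings in $a_A$ would be straight. If $\cF\ne\cF'$, B\'ezout's theorem gives $2|A|-f\le9$. So $a_A$ is exceptional, which proves the claim.

If $a_A$ is not exceptional, we obtain $\La_2\cup\La_3\subseteq\cF$. Another member of $(a_A,b_A,c_A)$, say $b_A$, also contains a bent string. Indeed, a conic carries two members. On an irreducible cubic, a straight string of order at least $3$ consists of three flexes, and the line through two flexes meets a third. So the subnets covering $\La_1$ and containing $b_A$ are algebraic. Their cubics equal $\cF$, by B\'ezout's theorem if $\cF$ is irreducible, and by the claim for $b_A$ otherwise. This makes $\La$ algebraic, a contradiction.

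Thus $a_A$ is exceptional. The subnets containing it lie on irreducible cubics, so their other members are bent, and hence exceptional. Any two $A$-subnets are joined by a chain in which neighbors share a member.
\end{proof}

\begin{proposition}\label{five}
Suppose that $\La$ is not an orbit net, and that all involutions of $G$ commute. Then all elements of $G$ have order at most $4$, and $G$ contains neither $C_2\times C_4$ nor $C_3\times C_3$.
\end{proposition}
\begin{proof}
By Propositions \ref{straight} and \ref{rigid}, it remains to exclude a subgroup $H=\gen g$ of order $m\in\{5,6\}$ whose strings are all exceptional. Call $u\in\La$ a \emph{center} if some projectivity $\iota_u$ interchanges the other two net points on every net line through $u$.

An exceptional string has a point $a_x$ which is a flex of the cubic of every $H$-subnet containing the string. For $m=6$ it has three such points. The involutions of Proposition \ref{law} for these cubics agree on the frame $a_{x\pm1},a_{x\pm2}$. So they coincide, and $a_x$ is a center.

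We return to multiplicative labels. For a center $a_u$, the involution interchanges $b_y$ with $c_{(uy)^{-1}}$, and so sends $a_x$ to $a_{ux^{-1}u}$. Thus these involutions preserve $\La$ and permute the centers. The centers therefore form a subnet, which we may take to be $(a_M,b_M,c_M)$ for a subgroup $M$. Each coset $xH$ meets $M$. A string of centers is straight, since each involution fixes all lines through its center. So $H\not\le M$. Hence $|G:M|=5$ for $m=5$, while $|G:M|=2$ and $g^2\in M$ for $m=6$.

For $u\in M$, products of two involutions give projectivities which send the labels $(x,y,z)$ to
\[
\rho_u:(uxu,u^{-1}y,zu^{-1}),\quad\rho'_u:(xu^{-1},uyu,u^{-1}z),\quad\rho''_u:(u^{-1}x,yu^{-1},uzu).
\]
The maps $\rho_u\rho_v$ and $\rho_{vu}$ agree on $\La_2$, which contains a frame. Comparing them on $\La_3$ shows that $M$ is abelian. If $u\in M$ commutes with $g$, then $\rho''_u\rho'_{u^{-1}}$ fixes $a_H$ pointwise and sends $b_1$ to $b_{u^{-3}}$. Therefore
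\begin{equation}\label{cube}
u\in M,\ ug=gu\ \Longrightarrow\ u^3=1.
\end{equation}

Let $m=6$. Since element orders are at most $6$ and $C_3\times C_3$ is excluded, $M=\gen{g^2}\times M_2$ with $M_2$ an elementary abelian $2$-group. If $M_2\ne1$, then $g$ centralizes an involution in it, against \eqref{cube}. So $G=H$, against Proposition \ref{cyclic}.

Let $m=5$. The involutions of $G$ generate a normal elementary abelian subgroup $E$, and $E\le M$ as $|G:M|=5$. If $p\ne2$, then $|E|\le4$, so $g$ centralizes $E$ and $E=1$. Let $p=2$ and $1\ne s\in E$. The involutions $\rho_s,\rho'_s,\rho''_s$ are perspectivities. The center of each lies on two of the lines $a_1a_s,b_1b_s,c_1c_s$. These are the diagonals of a complete quadrilateral, so they are concurrent as $p=2$. Hence the three centers coincide, and Proposition \ref{vertex} applies to $s$, a contradiction.

So $E=1$ in all characteristics. The image of $G$ in $\Sym_5$, acting on the cosets of $M$, is transitive of odd order. Thus $M$ is normal. It is an elementary abelian $5$-group or has order at most $3$. If $M\ne1$, then $g$ centralizes a non-trivial element of $M$. This contradicts \eqref{cube} or gives an element of order $15$. So again $G=H$, a contradiction.
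\end{proof}

\section{Dual $3$-nets realizing arbitrary groups}
\begin{theorem}\label{groups}
Let $\La$ realize a finite or infinite group $G$. If all strings are straight, then $\La$ is an orbit net. Otherwise $\La$ is algebraic or $G\cong Q_8$.
\end{theorem}
\begin{proof}
The first claim follows from Propositions \ref{split} and \ref{straight}. Let $\La$ have a bent string and not be algebraic. By Lemma \ref{norm} and Proposition \ref{straight}, every $g$ of order at least $3$ has a bent string. By Propositions \ref{split} and \ref{alt}, $G$ contains neither $\Alt_4$ nor a dihedral group of order at least $6$. So the involutions commute, and generate a normal elementary abelian subgroup $E$. Thus Proposition \ref{five} applies.

Suppose that $r\in G$ has order $3$. For $1\ne e\in E$, the product $ee^re^{r^2}$ commutes with $r$ and is therefore trivial. This gives $\gen{e,r}\cong\Alt_4$. So $E=1$, and $G$ has exponent $3$. Two-generator groups of exponent $3$ are finite, by a theorem of Burnside. As $C_3\times C_3$ is excluded, $G$ is cyclic, a contradiction.

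Hence $G$ has exponent $4$. Let $g$ have order $4$, and put $z=g^2$. Suppose that $e\in E\setminus\gen z$. The element $ee^g$ commutes with $g$, so it lies in $\gen z$, as $C_2\times C_4$ is excluded. Then $\gen{g,e}$ is $C_2\times C_4$ or dihedral, a contradiction. So $z$ is the only involution, and elements $x,y$ generating different subgroups of order $4$ satisfy $xy=zyx$. Since $G$ is not cyclic, it contains $\gen{x,y}\cong Q_8$. No further element can satisfy this relation with each of $x$, $y$ and $xy$. So $G\cong Q_8$.
\end{proof}

\section{Diassociative loops without bent elements}
Let $\La$ realize a diassociative loop $L$. We identify each subloop with its subnet through the base line. An element $x$ is \emph{bent} if the subnet $\gen x$ is not regular.

\begin{proposition}\label{nobent}
If $L$ has no bent element, then $\La$ is of dilatation type and $L\cong L(G,\Omega)$.
\end{proposition}
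\begin{proof}
Suppose that a subnet $\gen{x,y}$ has a bent string. It is not cyclic, and by Theorem \ref{groups} and Proposition \ref{q8} it is algebraic. It is not regular, but it has regular cyclic subnets of order at least $3$. So its cubic is irreducible, the base points are flexes, and all element orders are at most $3$. Then this abelian group has exponent $3$, all its points are flexes, and all its strings are straight. This is a contradiction. Hence every $\gen{x,y}$ is an orbit net.

By Lemma \ref{norm}, we can use the same $w_1,w_2,w_3$ for all these subnets. So for each $x\in L$ the points $\alpha(x),\beta(x),\gamma(x)$ are given by a dilatation $f_x$, as in the first row of \eqref{dil}. It is unique, since these points determine $f_x(w_3)$ and then $f_x(w_2)$. The map $f$ is injective, and collinearity shows that
\begin{equation}\label{prod}
f_xf_y=f_u\ \Longrightarrow\ xy=u.
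\end{equation}
For an involution $s$, the map $f_s$ has ratio $-1$, so $f_s=r_{\omega(s)}$ for a unique $\omega(s)\in W$.

Call $x,y$ \emph{compatible} if $f$ is a homomorphism on $\gen{x,y}$. In a $4$-orbit net all elements outside the dilatation group are involutions. So any two non-involutions are compatible. Moreover,
\begin{equation}\label{act}
\omega(sx)=f_x(\omega(s))\quad\text{whenever $s$ and $sx$ are involutions.}
\end{equation}
Indeed, if $x$ is an involution, then $\gen{s,x}$ is a $4$-orbit net by Proposition \ref{split}. The rules of $L(G,\Omega)$ give the symmetric relation $\omega(s)+\omega(x)+\omega(sx)=\sigma$, which is \eqref{act}. If $x$ is not an involution and $\gen{s,x}$ is a $4$-orbit net, then \eqref{act} is one of those rules. In a $3$-orbit net, $f_x=r_{\omega(s)}r_{\omega(sx)}$ is the translation by $\omega(sx)-\omega(s)$.

We next find a subloop $G$ which contains all non-involutions and on which $f$ is a homomorphism. If $f_x$ is a translation for every non-involution $x$, these elements form such a subloop; it is trivial for $p=2$. Otherwise fix a non-involution $g$ for which $f_g$ has ratio $\lambda\ne1$, so that $\lambda^2\ne1$. Let $G$ be the set of elements compatible with $g$, and take $x,y\in G$. For some $k\in\{0,1,2\}$, neither $f_xf_g^k$ nor $f_g^{-k}f_y$ has ratio $-1$. Then $xg^k$ and $g^{-k}y$ are compatible, so $f_xf_y=f_u$ for some $u$. By \eqref{prod}, $u=xy$. Applying this to $x$ and $yg$ gives $f_uf_g\in f(L)$, so $f_uf_g=f_{ug}$. The ratios of $f_u$ and $f_{ug}$ differ, so one of $u,ug$ is a non-involution. Since $\gen{u,g}=\gen{ug,g}$, we get $u\in G$. Thus $G$ is as required.

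Identify $G$ with $f(G)$, and put $\Omega=\omega(L\setminus G)$. By \eqref{act}, the sets $sG$ correspond to regular $G$-orbits. Let $s,s'\notin G$. If $s'\notin sG$, then $ss'\notin G$, and \eqref{act} gives $\omega(ss')=\sigma-\omega(s)-\omega(s')$. Conversely, if this vector is $\omega(s'')$ with $s''\notin G$, then $\alpha(s),\beta(s'),\gamma(s'')$ are collinear. So $ss'=s''$ and $s'\notin sG$. This proves \eqref{omega}.
\end{proof}

\section{The proof of Theorem \ref{main}}\label{end}
If $L$ has no bent element, Proposition \ref{nobent} gives (II). The last sentence of the theorem is Proposition \ref{many}(ii). So let $g\in L$ be bent. By Theorem \ref{groups}, every $\gen{g,x}$ is $Q_8$ or is algebraic and not regular. In the latter case all its elements of order at least $4$ are bent.

\emph{If a bent element $h$ of order at least $4$ lies in no subgroup $Q_8$, then {\rm(I)} holds.} Indeed, by Lemma \ref{alg} all subnets $\gen{h,x}$ then lie on the unique cubic through $\gen h$.

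\subsection{$L$ does not contain $Q_8$}
We may assume that $g$ has order $3$. If some $x$ has $x^3\ne1$, the abelian group $\gen{g,x}$ has a bent element of order at least $4$, and we are done. So let $L$ have exponent $3$. On an irreducible cubic, a string of order $3$ through a base point is straight exactly when that point is a flex. On a conic it is never straight. Hence every $x\ne1$ is bent, as $g$ is, and every $\gen{x,y}$ is abelian.

Let $\psi_x$ be the projectivity shifting $\gen x$ by $x$, with $\psi_1=1$. By Proposition \ref{ab} it shifts each $\gen{x,y}$ by $x$, so $\psi_x\psi_y=\psi_{xy}$. As $\psi_x(\alpha(1))=\alpha(x)$, the loop $L$ embeds in $PGL(3,\K)$. So it is a group, and Theorem \ref{groups} gives (I).

\subsection{$L$ contains $Q\cong Q_8$}
By Proposition \ref{q8}, the elements $i,j,k$ of $Q$ are bent and $\La$ is not algebraic. If $x^4\ne1$, then $\gen{i,x}$ has a bent element of order at least $5$, which is impossible. If $e\ne z=i^2$ is an involution, then $\gen{i,e},\gen{j,e},\gen{k,e}$ all lie on the unique cubic through $\gen{z,e}$, which is again impossible. So $z$ is a central element of every non-trivial subgroup. Thus $\bar L=L/\gen z$ is a diassociative loop of exponent $2$.

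Suppose that $L\ne Q$. By Propositions \ref{nobent} and \ref{many}, the quotient net in $PG(\Sym^2\K^3)$ is an orbit net. So $\bar L$ is an elementary abelian group. It has a subgroup $V\cong C_2^3$ containing $Q/\gen z$, and hence $p=2$.

By Lemma \ref{men} with $\eta=1$, the products labeled by $V$ can be scaled so that $A_u+B_v+C_{u+v}=0$. Then $A_v=A_0+q_v$, $B_v=B_0+q_v$ and $C_v=C_0+q_v$, where $v\mapsto q_v$ is additive. For a quadratic form $q=\sum d_ne_n^2+m_1e_2e_3+m_2e_3e_1+m_3e_1e_2$ put
\[
m(q)=(m_1,m_2,m_3),\qquad\Delta(q)=q(m(q))=\sum d_nm_n^2+m_1m_2m_3.
\]
If $q$ is the product of two distinct points, then $m(q)$ is the line joining them and $\Delta(q)=0$. Each term $d_nm_n^2$ is a product of two additive functions. So for any three forms $q,q',q''$,
\[
\sum_{\varepsilon\in\mathbb F_2^3}\Delta(\varepsilon_1q+\varepsilon_2q'+\varepsilon_3q'')=\det\bigl(m(q),m(q'),m(q'')\bigr).
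\]
For $A_0,B_0,q_v$ this gives $\Delta(q_v)=\lambda(v)$, where $\lambda(v)=\det(m(A_0),m(B_0),m(q_v))$ is additive. For $A_0,q_u,q_v$ and for $B_0,q_u,q_v$ it then gives
\begin{equation}\label{dets}
\det(m(A_0),m(q_u),m(q_v))=\det(m(B_0),m(q_u),m(q_v))=0.
\end{equation}

If $\lambda=0$, all the lines $m(A_v),m(B_v),m(C_v)$ are concurrent. Then Proposition \ref{vertex} applies to $Q$ and $z$, against Proposition \ref{q8}. So $\lambda\ne0$, and \eqref{dets} shows that $m(q_v)=\lambda(v)\ell$ for a fixed $\ell$. If $\lambda(v)=0$ with $v\ne0$, the cyclic subnet of order $4$ above $\gen v$ is regular. This is impossible, since $\K^+$ and $\K^*$ have no element of order $4$. So $\lambda$ is injective.

Now $\lambda(v)=\Delta(q_v)=\lambda(v)^2q_v(\ell)$ gives $q_v(\ell)=1/\lambda(v)$ for $v\neq0$. For distinct non-zero $u,v$, additivity yields
\[
\lambda(u)^2+\lambda(u)\lambda(v)+\lambda(v)^2=0.
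\]
For fixed $u$ this quadratic equation has six distinct roots $\lambda(v)$, a contradiction. So $L=Q$, and (III) holds. \qed

\begin{proof}[Proof of Corollary \ref{cor}]
A finite group of dilatations is the semidirect product of its translation group with a cyclic group of ratios. The translations, if non-trivial, form a vector space over the finite field generated by the ratios. So the group embeds in $AGL(1,\K)$. If $\K$ has infinite transcendence degree, it is isomorphic to a subfield $\K_0$ over which it still has infinite transcendence degree. A $\K_0$-linear embedding of $\K_0^3$ in $\K$ then embeds the full dilatation group of $\K^3$ in $AGL(1,\K)$. So necessity follows from Theorem \ref{main}; orders below $4$ are trivial.

Conversely, subloops of realized loops are realized, and a finite subloop of $M(AGL(1,\K),2)$ embeds in $M(G,2)$ for a finite $G\le AGL(1,\K)$. So Propositions \ref{exist} and \ref{q8ex} leave only a subgroup $T$ of an elliptic curve. In the infinite case we transport the curve and $T$ to $\K_0$. In both cases the curve has a $\K$-point $u$ with $2u\notin T$. The cosets $T$, $u+T$, $-u+T$ on a Weierstrass cubic then realize $T$.
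\end{proof}

\end{document}
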